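\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\occ}[2]{\mathrm{occ}(#1,#2)}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Huff}{\mathrm{Huff}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Adaptive Prefix Coding and Searching\\ at the Optimal Static Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gagie and Nekrich proved that a deterministic one-pass prefix coder can be forced to spend nearly one bit per character more than two-pass Huffman coding. We determine the corresponding price for randomized coders. For strings of length $m$ over an alphabet of size $n$, with $3\le n\le m$, it is $\Theta(\sqrt{nm})$ bits in total. For $n\le m/\log m$ we also give a coder that takes $O(1)$ worst-case time per character and whose expected length on every string is within $O(\sqrt{nm\log m})$ bits of static Huffman coding. Finally, we give a self-adjusting binary search tree whose expected cost, rotations included, is that of the optimal static tree plus $o(1)$ per search. It has constant amortized overhead and needs only $m/n$ to exceed a fixed power of $\log m$. It yields the same guarantee for alphabetic coding and online stable sorting.
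\end{abstract}

\section{Introduction}\label{sec:introduction}

The basic question about adaptive prefix coding is how much we lose, in bits and in time, by not knowing the character frequencies beforehand. Let $s$ be a string of length $m$ over an alphabet of size $n$, where $2\le n\le m$. A static coder counts the characters first and then uses a Huffman code~\cite{Huf52}. We write $\Huff(s)$ for the length of $s$ under the best prefix code for the whole alphabet, with no charge for describing that code. An adaptive coder must choose a prefix code for $s[t]$ knowing only $s[1..t-1]$.

The classical adaptive coder, due to Faller~\cite{Fal73}, Gallager~\cite{Gal78} and Knuth~\cite{Knu85}, always uses a Huffman code for the counts so far. Vitter's refinement~\cite{Vit87} loses at most about one bit per character to the static coder. Both take time proportional to the number of bits written. Gagie and Nekrich~\cite{GN09}, building on~\cite{Gag07,KN09}, obtained $O(1)$ worst-case time per character by using Shannon codes. For $n=o(m/\log^{5/2}m)$ they write $(H+1)m+o(m)$ bits, where $H$ is the empirical entropy of $s$. Since $\Huff(s)$ lies between $Hm$ and $(H+1)m$, this bound also allows a loss of one bit per character. They proved that no deterministic coder avoids that loss.

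A similar gap appears when the order of the alphabet must be respected. The fast alphabetic coders and online sorters of~\cite{GN09,Gag26} guarantee $(H+2)m+o(m)$ bits or comparisons, for $n$ up to roughly $\sqrt m$. Splay trees~\cite{ST85} are within a constant factor of the optimal static search tree. The trees of Golin et al.~\cite{GILMN18} are within an additive constant per search.

It is known from online learning that randomization helps when the alphabet is small. Blum, Chawla and Kalai~\cite{BCK03} observed that exponential weights compete with the best static tree. Kalai and Vempala~\cite{KV05} did this in polynomial time, for search trees and for Huffman codes, by recomputing an optimal tree for perturbed counts. Their excess is $O(n\sqrt{nm})$, which is $o(m)$ only for $n=o(m^{1/3})$. Reani and Merhav~\cite{RM11} applied exponential weights to Huffman codes. General learning methods can lower the excess to $O(\sqrt{nm}\log m)$, as we recall in Section~\ref{sec:other}, but they solve a static optimization problem at every step.

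In this paper we find the exact order of the excess for prefix codes, and we remove the loss per character at the speed of static coding and searching. We prove the following bounds on the expected cost, for every input.
\begin{itemize}
\item $\Huff(s)+O(\sqrt{nm})$ bits suffice, with $O(\log m)$ time per character, and no adaptive prefix coder has a smaller worst-case excess.
\item $\Huff(s)+O(\sqrt{nm\log m}+n\log m)$ bits suffice with $O(1)$ worst-case time per character. The excess is $o(m)$ for all $n=o(m/\log m)$.
\item A binary search tree on $n$ keys can serve $m$ searches with $\OPT(s)+o(m)$ comparisons, $o(m)$ rotations and $O(m)$ other work, provided $n\le m/\log^C m$ for a suitable constant $C$. Here $\OPT(s)$ is the number of comparisons made by the best static tree.
\end{itemize}
Two gaps remain. The constant-time coder's excess is a factor $\sqrt{\log m}$ above the lower bound. For trees our time bound is amortized, and our $o(m)$ term is larger than $\sqrt{nm}$.

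We work on a word RAM with $\Omega(\log m)$-bit words, assume $m$ is known, and allow the coders of Section~\ref{sec:algorithm} $O(n)$ time for initialization. Logarithms are binary. The input is arbitrary but does not depend on our coin flips. The bounds above assume that the decoder sees the same coins as the encoder. Our constant-time coders use only $o(m)$ random bits, so they can instead write those bits into the output and still have excess $o(m)$.

Section~\ref{sec:huffman} bounds the codeword lengths in a Huffman code, and Section~\ref{sec:data} explains how we store such a code. Section~\ref{sec:algorithm} contains the two coders and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:searching} treats search trees and sorting, which need a different method. Section~\ref{sec:other} turns to alphabetic and other codes.

\section{Huffman codes}\label{sec:huffman}

For nonnegative weights $w=(w_a)$, let $\Phi(w)$ be the minimum of $\sum_a w_a\ell_a$ over the codeword lengths $\ell_a$ of prefix codes. Thus $\Huff(s)=\Phi(c)$, where $c_a=\occ{a}{s}$ is the number of occurrences of $a$ in $s$. As a minimum of linear functions with nonnegative coefficients, $\Phi$ is monotone, concave, homogeneous and superadditive.

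We view an optimal code as a full binary tree. The weight of a node is the total weight of its leaves. A node weighs at least as much as any deeper node, since otherwise exchanging them would improve the code. Comparing a node with its parent's sibling shows that \emph{weights at least double every two levels}.

A small change of weights can change a codeword length a great deal, for example when the weights are near the Fibonacci numbers. The next lemma limits this effect.

\begin{lemma}\label{lem:lengths}
Suppose the weights are positive with total at most $W$, and $w_a\le x\le W$. Suppose the characters of weight at most $x$ have total weight at least $M>0$. Then in every optimal code
\[
\log\frac Mx-1\;\le\;\ell_a\;\le\;\log\frac{W^2}{Mx}+2\log\frac{x}{w_a}+3\,.
\]
\end{lemma}

\begin{proof}
Call a character light if its weight is at most $x$. Cut the tree at depth $\ell_a+1$, leaving at most $2^{\ell_a+1}$ leaves. Those at depth $\ell_a+1$ weigh at most $w_a$, so every leaf of the cut tree that covers a light character weighs at most $x$. Hence $M\le 2^{\ell_a+1}x$.

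For the upper bound, let $j=\lfloor\log(x/w_a)\rfloor+1$ and $d=\ell_a-2j-1$. It suffices to show $2^d\le W^2/(Mx)$, which is clear if $d<0$. Otherwise, the ancestor of $a$ at depth $d+1$ weighs more than $x$, and so does every node of depth at most $d$.

Let depth $i$ contain $N_i$ nodes of total weight $M_i$, of which $L_i$ are leaves. We have just seen that $M_d\ge xN_d$ and that all light characters are deeper than $d$, so $M_d\ge M$. For $i<d$, each leaf at depth $i$ weighs at least $M_{i+1}/N_{i+1}$. Therefore
\[
\frac{2N_i}{N_{i+1}}=1+\frac{2L_i}{N_{i+1}}\le\left(1+\frac{L_i}{N_{i+1}}\right)^2\le\left(\frac{M_i}{M_{i+1}}\right)^2 .
\]
Multiplying these inequalities gives $2^d\le N_dW^2/M_d^2\le W^2/(Mx)$. \qed
\end{proof}

Our coders start with positive weights. The next lemma pays for them.

\begin{lemma}\label{lem:initial}
If $\sum_a c_a\le m$, then $\Phi(c+\frac43\mathbf 1)\le\Phi(c)+\frac43n\log n+O(\sqrt{nm})$.
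\end{lemma}

\begin{proof}
Take an optimal tree for $c$ and let $h=2\lceil\log(m/n)\rceil$. If there is a node at depth $h$, it weighs at most $n$. Move one such node down a level, and give it as a sibling a balanced tree with a leaf for every character. Each character keeps the shorter of its two codewords. Whether or not such a node exists, we now have a code of cost at most $\Phi(c)+n$ for $c$, with all lengths at most $h+1+\lceil\log n\rceil$. Finally, $n(h+1)=O(\sqrt{nm})$. \qed
\end{proof}

\section{Data structures}\label{sec:data}

We combine the sorted node list of Knuth and Vitter with the canonical codes used in~\cite{GN09}. We also use a theorem of P\u{a}tra\c{s}cu and Thorup~\cite{PT14}: with $b$-bit words, a set of $k$ integers supports insertion, predecessor and rank queries in $O(1+\log k/\log b)$ time each. So a structure with constant query time on $O(\log m)$ keys can be built in $O(\log m)$ time.

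\begin{lemma}\label{lem:structure}
For positive integer weights of total $O(m)$, we can keep an optimal code in $O(n+\log m)$ words so that incrementing a weight takes $O(\log m)$ time. Between increments, encoding or decoding a character takes $O(1)$ time. These bounds are worst-case.
\end{lemma}

\begin{proof}
List the $2n-1$ nodes by nondecreasing weight, so that the $i$th internal node has its children in positions $2i-1$ and $2i$. A tree that can be listed in this way is a Huffman tree~\cite{Gal78}. Nodes of equal weight form a run, with leaves first. A record for each run stores its weight and the numbers of leaves and internal nodes before it and in it. Three arrays lead from a position, a leaf's rank or an internal node's rank to its record. We also store the bijection between characters and leaf ranks.

To increment $w_a$, exchange $a$ with the last leaf of its run and transfer it to the run whose weight is one larger, creating or deleting a record if necessary. This changes $O(1)$ fields. The sorted list of weights changes only at the last position $p$ of the old run. Unless $p=2n-1$, internal node $\lceil p/2\rceil$ is now too light by one. The sums of consecutive pairs in a sorted list are sorted, so it is the last internal node of its run. We transfer it in the same way, and continue. The positions $p$ strictly increase, so each weight transferred is at least the sum of the previous two. Hence there are $O(\log m)$ transfers.

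Depths do not increase along the list. If $i$ internal nodes have depth at least $d$, then the nodes deeper than $d$ fill the first $2i$ positions, and one record tells us how many of them are internal. We thus find the range of leaf ranks at each of the $O(\log m)$ depths. The canonical code gives consecutive binary values to the leaves of each depth, so it is described by the first rank and first codeword of each length. We build one predecessor structure on these ranks and another on these codewords, padded with zeros. Encoding is a query to the first and decoding is a query to the second, each followed by $O(1)$ arithmetic. \qed
\end{proof}

\section{Algorithm}\label{sec:algorithm}

Our first coder differs from the classical one by a coin flip. All weights start at~$2$. We encode each character with any optimal code for the current weights. Then we add $1$ or $2$ to its weight, each with probability $1/2$. Perturbations of this kind were used for prediction with expert advice by Devroye, Lugosi and Neu~\cite{DLN13} and by van Erven, Kot{\l}owski and Warmuth~\cite{EKW14}. Lemma~\ref{lem:lengths} lets us analyze them here without a logarithmic factor.

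In the analysis $s$ may have any length up to $m$. Let $x_i=2^im/n$. The \emph{class} of a character $a$ is the least $i\ge0$ with $c_a\le x_i$. Suppose $s[t]$ is the $j_t$th occurrence of its character, that its class is $i_t$, and that $k_t$ characters of $s[1..t]$ belong to that class. Define
\[
r_t=\frac1{\sqrt{j_t}}\left(\log\frac{2x_{i_t}}{j_t}+\log\frac{2m}{k_t}\right).
\]
Let $w^t$ be the weights after $t$ steps.

\begin{lemma}\label{lem:step}
The expected length of the codeword for $s[t]$ is at most
\[
\tfrac23\,\E\bigl[\Phi(w^t)-\Phi(w^{t-1})\bigr]+O(r_t)\,.
\]
\end{lemma}

\begin{proof}
Let $a=s[t]$, drop the subscripts $t$, and fix the coins of all other characters. Let $g(z)$ be the value of $\Phi$ when $a$ has weight $z$, and let $\delta(z)=g(z)-g(z-1)$. By concavity, $\delta$ is nonincreasing. If $a$ has length $\ell$ in a code that is optimal at weight $z$, then $g(z\pm1)\le g(z)\pm\ell$, so
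\begin{equation}\label{eq:slopes}
\delta(z+1)\le\ell\le\delta(z)\,.
\end{equation}

Before step $t$, the weight $z$ of $a$ is $j+1$ plus the number of heads in $j-1$ flips. It lies in $[j+1,2j]$ and takes no value with probability above $1/\sqrt j$. Given $z$, the expected increase of $\Phi$ is $\delta(z+1)+\frac12\delta(z+2)\ge\frac32\delta(z+2)$. So the expected codeword length exceeds two thirds of the expected increase by at most
\begin{equation}\label{eq:loss}
\E\bigl[\delta(z)-\delta(z+2)\bigr]\le\frac2{\sqrt j}\bigl(\delta(j+1)-\delta(2j+2)\bigr)\,,
\end{equation}
where we have telescoped the sum over $z$.

By~\eqref{eq:slopes}, the last difference is at most the length of $a$ at weight $j$ minus its length at weight $2j+2$. In both cases the total weight is at most $4m$, every character of class $i$ weighs at most $2+2x_i\le4x_i\le 8m$, and together these characters weigh at least $k$. Lemma~\ref{lem:lengths}, with $W=8m$, $x=4x_i$ and $M=k$, bounds the difference by $2\log(8m/k)+2\log(4x_i/j)+4$. \qed
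\end{proof}

Summing over all steps gives our first result.

\begin{theorem}\label{thm:tight}
There is a randomized adaptive prefix coder that takes $O(\log m)$ time per character and writes at most $\Huff(s)+O(\sqrt{nm})$ bits in expectation, for every string $s$ of length at most $m$.
\end{theorem}

\begin{proof}
The final weights have mean $\frac32c+2\cdot\mathbf 1$, and $\Phi(w^0)\ge2n\log n$. By Jensen's inequality and Lemma~\ref{lem:initial}, the first terms in Lemma~\ref{lem:step} sum to at most
\[
\Phi(c+\tfrac43\mathbf 1)-\tfrac43n\log n\le\Huff(s)+O(\sqrt{nm})\,.
\]
It remains to sum the $r_t$. Consider the steps of class $i$, a class with at most $2m/x_i$ distinct characters. Since $\sum_{j\le x}j^{-1/2}\log(2x/j)=O(\sqrt x)$, the first parts of these $r_t$ sum to $O(m/\sqrt{x_i})$. By H\"older's inequality, the second parts sum to at most
\[
\Bigl(\frac{2m}{x_i}\sum_{j\le x_i}j^{-2/3}\Bigr)^{3/4}\Bigl(\sum_{k\le m}\log^4\frac{2m}k\Bigr)^{1/4}=O\Bigl(\frac m{\sqrt{x_i}}\Bigr).
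\]
As $m/\sqrt{x_i}=2^{-i/2}\sqrt{nm}$, the total over all classes is $O(\sqrt{nm})$. The time bound is Lemma~\ref{lem:structure}. \qed
\end{proof}

To reach constant time we learn from a random sample of $s$, as in label-efficient prediction~\cite{CLS05}. To hide the time an update takes, we alternate between two copies of the coder, as Weinberger and Ordentlich~\cite{WO02} did for delayed prediction.

Let $d=\Theta(\log m)$ be a power of two, and cut $s$ into groups of $d$ characters. The copies take the groups in turn. A copy encodes its whole group with its current code. We then choose a uniformly random position in the group and update that copy as if it had read only the character there. The update takes $O(d)$ time, which we spread over the next group, while the other copy is in use. The decoder does the same.

\begin{theorem}\label{thm:fast}
There is a randomized adaptive prefix coder that encodes and decodes each character in $O(1)$ worst-case time and, for every $s$, writes at most
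\[
\Huff(s)+O\bigl(\sqrt{nm\log m}+n\log m\bigr)
\]
bits in expectation. It uses $O(m\log\log m/\log m)$ random bits.
\end{theorem}

\begin{proof}
An incomplete last group costs $O(\log^2m)$ bits, and we ignore it. The position sampled from a group is independent of the code used for that group. So the expected cost of the group is $d$ times the expected length of the sampled character's codeword.

Now fix the sampled positions. Each copy runs the coder of Theorem~\ref{thm:tight} on a fixed string of length at most $m'=\max(n,m/d)$. Let $c'$ and $c''$ be the counts in these two strings. The expected total is at most
\[
d\,\E\bigl[\Phi(c')+\Phi(c'')\bigr]+O(d\sqrt{nm'})\,.
\]
Since $d\,\E[c'+c'']\le c$, the first term is at most $\Phi(c)$. Each group uses $\log d+1$ random bits. \qed
\end{proof}

\section{Lower bound}\label{sec:lower}

Theorem~\ref{thm:tight} cannot be improved by more than a constant factor in the excess, even with unlimited time and shared coins. This remains true if the static code must be \emph{alphabetic}, meaning that its codewords are in the same order as the characters.

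\begin{theorem}\label{thm:lower}
Let $3\le n\le m$. For every randomized adaptive prefix coder there is a string of length $m$ on which its expected length exceeds that of the best static alphabetic code, and hence $\Huff(s)$, by $\Omega(\sqrt{nm})$ bits.
\end{theorem}

\begin{proof}
Let $g=\lfloor n/3\rfloor$ and take a full binary tree with $n-2g$ leaves whose depths differ by at most one. Assign the characters to the leaves in order, three to each of $g$ leaves and one to each of the others. At a leaf of depth $d$, a single character gets probability $2^{-d}$ and length $d$. A triple gets probabilities $2^{-d}/3$ and lengths $d+1$, $d+2$, $d+2$. These are the lengths of an alphabetic code with Kraft sum~$1$.

This code is optimal among all prefix codes. Indeed, the convex function $p_a\ell+\frac43\,2^{-\ell}$ increases by $p_a-\frac23\,2^{-\ell}$ from $\ell$ to $\ell+1$, so the length we gave to $a$ minimizes it over the integers. Summing over $a$ and applying Kraft's inequality proves optimality. Let $\bar\ell$ be the expected codeword length. If we draw the characters of $s$ independently from this distribution, every adaptive coder writes at least $\bar\ell m$ bits in expectation.

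After seeing $s$, a static coder can give the short codeword of each triple to whichever of its two outer characters is more frequent. If $X$ is the difference of their counts, this saves $\E|X|/2$ bits in expectation. We have $v=\E X^2=\Theta(m/n)$ and $\E X^4\le v+3v^2$. By H\"older's inequality, $\E|X|\ge v^{3/2}/(\E X^4)^{1/2}=\Omega(\sqrt{m/n})$. The $g$ triples save $\Omega(\sqrt{nm})$ bits on average over $s$, so some $s$ has the claimed excess. \qed
\end{proof}

\section{Online searching and sorting}\label{sec:searching}

In this section there are $n$ keys $1,\ldots,n$ and two sentinels, $0$ and $n+1$. An \emph{item} is a key or one of the $n+1$ gaps, and $s$ is a sequence of $m$ items to be searched for. A search tree has the keys as internal nodes and the gaps as leaves. The cost of an item is the number of three-way comparisons needed to find it. Searches that all end in gaps amount to alphabetic coding, so Theorem~\ref{thm:lower} applies to search trees too.

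\begin{theorem}\label{thm:tree}
There is a randomized self-adjusting binary search tree that, for every $s$, makes at most
\[
\OPT(s)+O\bigl(m(n/m)^{1/28}\log^3m\bigr)
\]
comparisons in expectation. Apart from the searches and one counter update per search, its total work, including all rotations, is $m(n/m)^{1/28}\log^{O(1)}m$.
\end{theorem}

We have no analogue of Lemma~\ref{lem:structure} for optimal search trees. Instead we find a family of trees, independent of the weights, that always contains a nearly optimal tree and has a very small dynamic program. We then maintain a random member of this family.

We may assume that $m$ is large and $n\le m/\log^{28}m$, since otherwise a balanced tree satisfies the theorem. Let $\eps\le1/\log m$ be the largest power of $1/2$ not exceeding $(n/m)^{1/28}$, and set
\[
L=\lceil\log(n+1)\rceil,\quad k=4\log(1/\eps),\quad h=\lceil\log(2L+1)\rceil,\quad K=2k+2h\,.
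\]
Then $h\le k$, $K=O(\log m)$ and $2^K=O(\eps^{-8}\log^2m)$. We also fix $\lambda=\Theta(\log m)$ with a sufficiently large constant. As before, the weight $W(v)$ of a node is the total weight of the items in its subtree.

\begin{lemma}\label{lem:decay}
In an optimal search tree, weights at least halve every four levels. Moreover, some optimal static tree for $s$ has height $O(\log m)$.
\end{lemma}

\begin{proof}
Let $v$ be four levels below $u$. At most two keys in the subtree of $u$ bound the range of $v$. Rotate them to the top of that subtree. Then $v$ rises at least two levels and no item falls more than two, so optimality gives $2W(v)\le2(W(u)-W(v))$. For the second claim, multiply the counts in $s$ by $(2n+1)n+1$ and add one to each. An optimal tree for these positive, polynomially bounded weights has height $O(\log m)$, and it is also optimal for $s$. \qed
\end{proof}

{\bf Precise labelings.}
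We call $[0,n+1]$ a \emph{block}. A block $[x,x']$ with $x'-x\ge2$ has \emph{midpoint} $y=\lfloor(x+x')/2\rfloor$, and its halves $[x,y]$ and $[y,x']$ are also blocks. The \emph{size} of the block is $x'-x$, and its items are those strictly between $x$ and $x'$. Each key $y$ is the midpoint of exactly one block $B_y$ and is an item of at most $L$ blocks.

A \emph{labeling} is a sequence of dyadic rationals $0=p_0<p_1<\cdots<p_{n+1}=1$. The length $|p|$ is the least $j\ge0$ for which $2^jp$ is an integer. Between two dyadic rationals of equal positive length there is a shorter one. So we obtain a search tree by taking a key with a shortest label as the root and recursing. To ensure that this key is always unique, we require of a labeling that \emph{between any two keys with labels of equal length there is a key with a shorter label}, or else we charge it as follows.

Define the \emph{charge} of key $y$ to be $|p_y|$, and that of the gap after $x$ to be $\max(|p_x|,|p_{x+1}|)$. Call a labeling \emph{tight} if no dyadic rational strictly between $p_x$ and $p_{x+1}$ is shorter than both of them, for any $x$. Tightness gives the uniqueness just required. Indeed, if two keys have labels of equal length, then the shortest dyadic rational between those labels is shorter than every other one in the closed interval, so it must itself be a label. In the tree of a tight labeling, lengths therefore strictly increase along every path, and each item costs at most its charge.

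We call a labeling \emph{precise} if it is tight and every block $[x,x']$ with midpoint $y$ satisfies
\begin{equation}\label{eq:precise}
|p_y|\le D:=\min\left(\lambda,\ \Bigl\lfloor K+\log\frac1{p_{x'}-p_x}\Bigr\rfloor\right).
\end{equation}
From now on we use only precise labelings. Given $p_x$ and $p_{x'}$, there are at most $2^K$ choices for $p_y$.

\begin{lemma}\label{lem:precise}
For positive integer weights of total $W=O(m)$, there is a precise labeling whose total weighted charge exceeds the cost of an optimal tree by $O(\eps W\log^2m)$.
\end{lemma}

\begin{proof}
Let $T$ be an optimal tree. It has height $O(\log m)$ by Lemma~\ref{lem:decay}. Call a node a \emph{stop} if its depth is a multiple of $k$. For a key $y$, let $z_y$ be the shallowest key of $T$ among the items of $B_y$. It is $y$ or an ancestor of $y$. If the path from $z_y$ to $y$, excluding $z_y$, contains at least two stops, call the first two $u_y$ and $v_y$ and say that $y$ is \emph{promoted} to $v_y$.

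For a fixed stop $u$, at most $2L$ keys have $u_y=u$. This is because $y$ is in the subtree of $u$ and $z_y$ is not, so one of the two keys bounding that subtree is an item of $B_y$. In particular, a binary search among the keys promoted to any one stop takes at most $h$ comparisons.

Define a search tree $T'$ by the following procedure. Follow $T$, but on arriving at a stop first perform this binary search. Skip every comparison whose outcome is already known. By Lemma~\ref{lem:decay}, $W(v_y)\le\eps W(u_y)$. So the cost increases by at most
\[
\sum_{\text{stops }u}2Lh\eps\,W(u)=O(\eps W\log^2m)\,.
\]

Label $T'$ from the root down, giving each key the average of the labels that bound its subtree. A key at depth $d$ gets a label of length $d+1$, and its bounding labels are consecutive multiples of $2^{-d}$. The same holds for the labels bounding a gap, so the labeling is tight. Since $h\le k$, all lengths are at most $\lambda$.

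It remains to check the second bound in~\eqref{eq:precise}. If the key $y'$ is an item of $B_y$, then $B_{y'}\subseteq B_y$, so $y'$ can be promoted only to a node strictly below $z_y$. Hence $z_y$ is still the shallowest item of $B_y$ in $T'$. If its depth there is $d$, then $p_{x'}-p_x\le2^{-d}$. From $z_y$ to $y$ inclusive, the search for $y$ in $T'$ uses at most $2k$ nodes of $T$ and two binary searches. Thus $|p_y|\le d+K$. \qed
\end{proof}

{\bf A random labeling.}
We use exponential weights computed by dynamic programming, as in~\cite{TW03}, but with a separate temperature for each block. Let the items have positive real weights $w$, let $W_B$ be the total weight of the items of $B$, and put $\tau_B=\eps W_B$. We define a value $V_B(\alpha,\beta)$ for each pair of end labels that $B$ can have in a precise labeling.

If $B$ consists of a gap $a$, then $V_B(\alpha,\beta)=w_a\max(|\alpha|,|\beta|)$. Otherwise let $y$ be its midpoint and $B'$, $B''$ its halves. Let $\Gamma$ be the set of labels for $y$ that can be completed to a precise labeling with these end labels. This set does not depend on $w$. For $\gamma\in\Gamma$ put
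\[
Q(\gamma)=w_y|\gamma|+V_{B'}(\alpha,\gamma)+V_{B''}(\gamma,\beta)\,,
\]
and define
\[
V_B(\alpha,\beta)=-\tau_B\ln\Bigl(\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}e^{-Q(\gamma)/\tau_B}\Bigr).
\]
To \emph{draw} a labeling, we go through the blocks from the top down and choose each $\gamma$ with probability $\pi(\gamma)$ proportional to $e^{-Q(\gamma)/\tau_B}$. Let $f_a(w)$ be the expected charge of item $a$, and let $V(w)=V_{[0,n+1]}(0,1)$.

\begin{lemma}\label{lem:soft}
The following hold.
\begin{enumerate}
\item $V(w)$ is nonnegative and at most $\eps KL\sum_aw_a$ above the weighted charge of any precise labeling.
\item $f_a(w)\le\partial V/\partial w_a$.
\item If weights increase and $W_B$ grows by a factor $1+O(\eps^2)$, then each distribution $\pi$ at $B$ changes by $O(\eps\log m)$ in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\min Q\le V_B\le\min Q+K\tau_B$, and the temperatures of the blocks on one level sum to at most $\eps\sum_aw_a$. This gives the first claim. For an item $a$ of $B$, differentiation gives
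\[
\frac{\partial V_B}{\partial w_a}=\sum_\gamma\pi(\gamma)\frac{\partial Q(\gamma)}{\partial w_a}+\eps\sum_\gamma\pi(\gamma)\ln\bigl(|\Gamma|\pi(\gamma)\bigr)\,.
\]
The last term lies in $[0,\eps K]$. By induction, the derivative is at least the expected charge of $a$ given the end labels, which proves the second claim. It is also at most $\lambda+\eps KL=O(\log m)$.

Since $V_B\le\max Q$, induction gives $0\le Q\le\lambda W_B$. Hence the derivative of $Q/\tau_B$ with respect to any weight in $B$ has absolute value $O(\log m/(\eps W_B))$. An increase of $O(\eps^2W_B)$ changes every exponent by $O(\eps\log m)$, which proves the third claim. \qed
\end{proof}

\begin{lemma}\label{lem:refresh}
We can redraw all labels inside a block of size $b$, and update the tree by rotations, in $b\,\eps^{-24}\log^{O(1)}m$ time.
\end{lemma}

\begin{proof}
The number $D$ in~\eqref{eq:precise} does not decrease from a block to its halves. So the end labels $\alpha,\beta$ of a block other than $[0,n+1]$ are multiples of $2^{-D}$ with $\beta-\alpha\le2^{K-D}$, where $D$ belongs to its parent. Let $\zeta$ be the unique shortest dyadic rational in $[\alpha,\beta]$. Every other dyadic rational $\zeta+t$ in this interval has the same length as $t$.

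Charges, tightness and~\eqref{eq:precise} involve only lengths and differences of labels. Therefore both the feasibility of $(\alpha,\beta)$ and the value $V_B(\alpha,\beta)$ depend only on $\zeta-\alpha$, $\beta-\zeta$ and $|\zeta|$. These have $O(4^K\lambda^2)$ possible values. Working from the bottom up, we compute everything we need with $O(8^K\lambda^2b)$ arithmetic operations. Each $V_B$ changes by at most the largest change in the $Q(\gamma)$. So $O(\log m)$ bits of precision keep all errors, including those in the probabilities, below any fixed power of $1/m$.

To update the tree, we rotate the block's keys below all other keys, where they form one subtree. We reshape this subtree for the new labels with $O(b)$ rotations. Then we raise its keys in order of increasing label length. Each key passes $O(\lambda)$ others on the way down and on the way up. \qed
\end{proof}

{\bf Maintaining the tree.}
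Every item starts with weight $q=\eps^{-27}$, and each search adds one to the weight of its item. An item's \emph{recorded} weight is its weight rounded down to a multiple of $\eps^2q$. When this changes, we update the recorded totals of the at most $L+1$ blocks containing the item. If some of these totals have grown by a factor $1+\eps^2$ since their blocks were last drawn, we take the largest such block and redraw all labels inside it, using the recorded weights. This is the usual partial rebuilding of balanced trees, triggered by weight.

\begin{proof}[of Theorem~\ref{thm:tree}]
A block of size $b$ triggers a redraw only after its recorded total has grown by at least $\eps^2qb=\eps^{-25}b$. The sizes of all triggering blocks therefore sum to $O(\eps^{25}mL)$. By Lemma~\ref{lem:refresh}, the redraws take $\eps m\log^{O(1)}m$ time. So do the recording and, since $n=O(\eps^{28}m)$, the initial draw.

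Consider a search for $a$ when the weights are $w$, and let $0\le\theta\le1$. The times of the redraws depend only on $s$. The midpoint of each block $B$ was drawn with fresh coins, given its current end labels. The weights used were at most $w$, and their total on $B$ was within a factor $(1+\eps^2)^2$ of that of $w+\theta e_a$, where $e_a$ is the unit vector. The charge of $a$ is at most $\lambda$ and is determined by the midpoints of at most $L$ nested blocks. Coupling these choices one by one and using Lemma~\ref{lem:soft}, we find that the expected cost of the search is at most
\[
f_a(w+\theta e_a)+O(\eps\log^3m)\le\frac{\partial V}{\partial w_a}(w+\theta e_a)+O(\eps\log^3m)\,.
\]
Integrating over $\theta$ turns the derivative into $V(w+e_a)-V(w)$. So all the searches together cost at most $V(w^m)+O(\eps m\log^3m)$, where $w^m$ are the final weights.

The initial weights total $(2n+1)q=O(\eps m)$. By Lemma~\ref{lem:decay}, an optimal tree for $w^m$ therefore costs at most $\OPT(s)+O(\eps m\log m)$. By Lemmas~\ref{lem:precise} and~\ref{lem:soft}, $V(w^m)\le\OPT(s)+O(\eps m\log^2m)$. \qed
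\end{proof}

To sort a string over a known ordered alphabet, we regard its characters as the gaps between $n-1$ artificial keys. Every comparison is then binary. We identify each $s[t]$ before reading the next character and append it to a list for that character, which makes the sort online and stable.

\begin{corollary}\label{cor:sorting}
There is a constant $C$ such that, if $n\le m/\log^Cm$, we can sort $s$ online and stably in $O(1)$ amortized time per comparison. The expected number of binary comparisons is at most the length of $s$ under its optimal static alphabetic code, plus $o(m)$.
\end{corollary}

That length is never more than $(H+2)m$~\cite{GM59} and can be as small as $Hm$. Gagie and Nekrich asked for a constant-time sorter for $n$ closer to $m$ than $\sqrt{m/\log m}$. The corollary provides one, with expected and amortized bounds in place of their worst-case ones.

\section{Other coding problems}\label{sec:other}

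{\bf Alphabetic coding.}
The labels of Section~\ref{sec:searching} can serve directly as codewords, so we need not walk down the tree.

\begin{theorem}\label{thm:alphabetic}
There is a constant $C$ such that, if $n\le m/\log^Cm$, a randomized adaptive alphabetic coder has expected length within $o(m)$ of the optimal static alphabetic code for $s$. It encodes each character in $O(1)$ amortized time and decodes it in $O(\log m/\log(m/n))$ amortized time, which is $O(1)$ for $n\le m^{1-\Omega(1)}$.
\end{theorem}

\begin{proof}
Encode the character in the gap after $x$ by writing $p_x$ with $\ell=\max(|p_x|,|p_{x+1}|)$ binary digits. Since $p_x+2^{-\ell}\le p_{x+1}$, these codewords form an alphabetic prefix code. Their lengths are the charges bounded in the proof of Theorem~\ref{thm:tree}.

To decode, we find the predecessor of the next $\lambda$ bits among the labels. We keep the labels in a trie of degree $1/\eps$. Each node stores, for each next digit, its largest label with a smaller next digit. A query takes $O(\lambda/\log(1/\eps))$ time. Changing a label takes $O(\lambda/\eps)$ time, which is within the bound of Lemma~\ref{lem:refresh}. \qed
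\end{proof}

{\bf Other families of codes.}
If time is not a concern, the coder of Theorem~\ref{thm:tight} works for any finite family of codes in which all codeword costs lie in $[0,\lambda]$. We define $\Phi$ by minimizing over that family. The derivation of~\eqref{eq:loss} is unchanged, and its right side is now at most $2\lambda/\sqrt j$. The initial weights cost $O(\lambda n)$, so the expected excess over the best static member of the family is $O(\lambda\sqrt{nm})$. Bounds of this form are standard in online linear optimization.

This applies to length-limited codes, with $\lambda$ the length limit, and to codes with unequal letter costs, with $\lambda$ a bound on the cost of a codeword. By Lemma~\ref{lem:decay}, it applies to alphabetic codes and to the comparisons in search trees with $\lambda=O(\log m)$. For those two problems Theorem~\ref{thm:lower} is thus tight to within a factor $O(\log m)$. We do not know whether so small an excess can be achieved within the time bounds of Theorems~\ref{thm:tree} and~\ref{thm:alphabetic}.

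\begin{thebibliography}{99}

\bibitem{BCK03} A. Blum, S. Chawla, and A. Kalai. Static optimality and dynamic search-optimality in lists and trees. \emph{Algorithmica}, 36, 2003.

\bibitem{CLS05} N. Cesa-Bianchi, G. Lugosi, and G. Stoltz. Minimizing regret with label efficient prediction. \emph{IEEE Trans. Inf. Theory}, 51, 2005.

\bibitem{DLN13} L. Devroye, G. Lugosi, and G. Neu. Prediction by random-walk perturbation. In \emph{Proc. COLT}, 2013.

\bibitem{EKW14} T. van Erven, W. Kot{\l}owski, and M. K. Warmuth. Follow the leader with dropout perturbations. In \emph{Proc. COLT}, 2014.

\bibitem{Fal73} N. Faller. An adaptive system for data compression. In \emph{Record of the 7th Asilomar Conference on Circuits, Systems and Computers}, 1973.

\bibitem{Gag07} T. Gagie. Dynamic Shannon coding. \emph{Inf. Process. Lett.}, 102, 2007.

\bibitem{Gag26} T. Gagie. Worst-case optimal adaptive alphabetic prefix-free coding. arXiv:2109.02997.

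\bibitem{GN09} T. Gagie and Y. Nekrich. Worst-case optimal adaptive prefix coding. In \emph{Proc. WADS}, 2009. arXiv:0812.3306.

\bibitem{Gal78} R. G. Gallager. Variations on a theme by Huffman. \emph{IEEE Trans. Inf. Theory}, 24, 1978.

\bibitem{GM59} E. N. Gilbert and E. F. Moore. Variable-length binary encodings. \emph{Bell Syst. Tech. J.}, 38, 1959.

\bibitem{GILMN18} M. Golin, J. Iacono, S. Langerman, J. I. Munro, and Y. Nekrich. Dynamic trees with almost-optimal access cost. In \emph{Proc. ESA}, 2018.

\bibitem{Huf52} D. A. Huffman. A method for the construction of minimum-redundancy codes. \emph{Proc. IRE}, 40, 1952.

\bibitem{KV05} A. Kalai and S. Vempala. Efficient algorithms for online decision problems. \emph{J. Comput. Syst. Sci.}, 71, 2005.

\bibitem{KN09} M. Karpinski and Y. Nekrich. A fast algorithm for adaptive prefix coding. \emph{Algorithmica}, 55, 2009.

\bibitem{Knu85} D. E. Knuth. Dynamic Huffman coding. \emph{J. Algorithms}, 6, 1985.

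\bibitem{PT14} M. P\u{a}tra\c{s}cu and M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. In \emph{Proc. FOCS}, 2014.

\bibitem{RM11} A. Reani and N. Merhav. Efficient on-line schemes for encoding individual sequences with side information at the decoder. arXiv:0908.1510.

\bibitem{ST85} D. D. Sleator and R. E. Tarjan. Self-adjusting binary search trees. \emph{J. ACM}, 32, 1985.

\bibitem{TW03} E. Takimoto and M. K. Warmuth. Path kernels and multiplicative updates. \emph{J. Mach. Learn. Res.}, 4, 2003.

\bibitem{Vit87} J. S. Vitter. Design and analysis of dynamic Huffman codes. \emph{J. ACM}, 34, 1987.

\bibitem{WO02} M. J. Weinberger and E. Ordentlich. On delayed prediction of individual sequences. \emph{IEEE Trans. Inf. Theory}, 48, 2002.

\end{thebibliography}

\end{document}
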